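\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\U}{\mathsf{U}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Mul}{Mul}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
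\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Random Chains of Graphs]{The Generalized Star Product and the Symmetry
Classes of Random Chains of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the groups which can govern wave propagation along a chain built
from arbitrary quantum graphs. No irreducibility is assumed, and the graphs need
not have transfer matrices. At all but countably many energies the group is
reductive. On each irreducible component carrying a Bloch wave it belongs, up to
a compact factor, to an explicit list. The list consists of Satake's
representations and exactly one further class, $\SL(2,\R)\times\SL(2,\C)$ acting
on $\C^8$. All classes occur. For random chains we deduce that a number of
channels, which can be read off from the list, stays open, and that all other
channels close exponentially fast.
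\end{abstract}

\maketitle

\section{Introduction}

Kostrykin and Schrader \cite{KS99,KS01} showed that gluing metric graphs amounts
to taking the generalized star product of their scattering matrices. They named
large random systems as a principal application, and later treated a random chain
with one channel \cite{KS04}. They also pointed out the obstacle to going
further. If consecutive graphs are joined by $p>1$ lines, the transmission block
of the scattering matrix may be singular at every energy. Then there is no
transfer matrix, and the star product is not a product in $\U(p,p)$.

A second obstacle remains when transfer matrices do exist. By the work of
Furstenberg \cite{Fu}, Guivarc'h and Raugi \cite{GR}, and Goldsheid and Margulis
\cite{GM}, the growth of a random product is controlled by the Zariski closure of
the group generated by its factors. For Schr\"{o}dinger operators with one
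channel this group is understood in great generality \cite{DSS,Bucaj}. For
several channels it has been computed model by model, or under non-degeneracy
hypotheses on the disorder (see e.g.\ \cite{GM,CS,MS} and the survey \cite{Bou}).
In mesoscopic physics one prescribes the symmetries and takes the largest group
compatible with them \cite{Bee,LSS}. This leads to $\mathsf{Sp}(2p,\R)$,
$\U(p,q)$ and $\mathsf{SO}^\ast(2p)$ in the three Wigner-Dyson classes. The last
group has a perfectly conducting channel when $p$ is odd \cite{SSB}.

Here we remove both obstacles. To any finite family of graphs we attach a
semigroup of invertible matrices, the reduced transfer matrices, and we classify
the Zariski closures which can arise (Theorem \ref{main}). The proof uses only
three properties of Floquet multipliers which express self-adjointness, so it
applies to every quasi-one-dimensional system having these properties. For chains
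of independent graphs the classification gives a dichotomy (Theorem
\ref{transmission}): at all but countably many energies each transmission
eigenvalue either stays of order one or is exponentially small in the length.

All but one of the classes appear in Satake's list of holomorphic embeddings of
symmetric domains \cite{Sat,Del}. The closest earlier result known to us is
Filip's theorem \cite{Fil}, by which the same list governs the monodromy and the
zero Lyapunov exponents of the Kontsevich-Zorich cocycle. It suggested the form
of our statements. In that setting the group comes with a Hodge structure. For a
wire this is so if the group contains the free propagation in all channels. In
general, however, the group moves with the energy and there are evanescent modes,
and no Hodge structure is given. We replace it by Krein's theory of definite
multipliers \cite{YS} and by Liouville's theorem on a covering of the energy
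plane. The answer changes as well. There is one class which is not on Satake's
list, and its symmetric space is not Hermitian. We realize it by a chain with real
boundary conditions.

Our results concern fixed energies. We do not prove that the spectrum is pure
point, and we make no statement about the countably many exceptional energies.

Section \ref{sec2} introduces the reduced transfer matrices. The classification
is stated in Section \ref{sec3}, prepared in Section \ref{sec4} and proved in
Section \ref{sec5}. Random chains are treated in Section \ref{sec6}, and the
exceptional class is constructed in Section \ref{sec7}. One algebraic proof is
deferred to Appendix A.

\section{Chains of Graphs and their Reduced Transfer Matrices}\label{sec2}

A \emph{cell} is a finite metric graph with $p$ left and $p$ right external lines
and arbitrary self-adjoint boundary conditions at its vertices \cite{KS99}.
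Bounded real potentials on the internal lines are allowed. We fix a finite list
of at least two cells, repetitions permitted, and call them letters. We truncate
all external lines at a length $a>0$. For a word $u$ of length $|u|$ let
$\Gamma_u$ be the graph obtained by joining its cells from left to right, with
$\psi$ and $\psi'$ continuous at the joints. By \cite{KS01} its scattering matrix
is the iterated star product of those of the cells. If $t_u$ is its transmission
block, the eigenvalues $\tau_1(u)\geq\ldots\geq\tau_p(u)$ of $t_u^\ast t_u$ are
the \emph{transmission eigenvalues}.

On Cauchy data $y=(\psi,\psi')\in\C^{2p}$, derivatives being taken to the right,
we use the Hermitian form with $[y,y]=-\Im\langle\psi,\psi'\rangle$, antilinear
in its first argument. If $\phi$ and $\psi$ solve the Schr\"{o}dinger equation on
$\Gamma_u$ at energies $\lambda'$ and $\lambda$, their data at the two ends
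satisfy
\begin{equation}\label{green}
[\phi_R,\psi_R]-[\phi_L,\psi_L]=\frac{\lambda-\overline{\lambda'}}{2i}\,
\langle\phi,\psi\rangle_{L^2(\Gamma_u)}.
\end{equation}

Let $\K$ be the field of meromorphic functions of $\lambda\in\C$, with the
involution $f\mapsto\overline{f(\bar\lambda)}$. On $\K^{2p}$ we set
$[y,y'](\lambda)=[y(\bar\lambda),y'(\lambda)]$. We consider solutions which on
every line are $\K$-linear combinations of the entire fundamental solutions. Let
$R_u\subset\K^{2p}\oplus\K^{2p}$ be the space of their data $(\psi_L,\psi_R)$.
The Dirichlet problem is uniquely solvable for non-real $\lambda$. Hence
$\dim R_u=2p$, and a solution is determined by its data. By \eqref{green}, $R_u$
is its own orthogonal complement for the difference of the two forms.

Let $\Dom R_u$ and $\Ran R_u$ be the two projections of $R_u$, and put
\begin{equation*}
\Ker R_u=\{y\,|\,(y,0)\in R_u\},\qquad \Mul R_u=\{y\,|\,(0,y)\in R_u\}.
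\end{equation*}
Then $\Ker R_u=(\Dom R_u)^\perp$ and $\Mul R_u=(\Ran R_u)^\perp$, and $R_u$ is
the preimage of the graph of an isometry
\begin{equation*}
\overline{R}_u:\ \Dom R_u/\Ker R_u\longrightarrow\Ran R_u/\Mul R_u .
\end{equation*}
The dimension of these spaces is the \emph{rank} of $u$. Adding letters on the
right can only enlarge $\Ker R_u$, and adding letters on the left can only
enlarge $\Mul R_u$. So the rank does not increase when a word is extended.

We fix a non-empty word $w$ of minimal rank $n$. Replacing it by
$\alpha^k\beta w\alpha\beta^k$, with distinct letters $\alpha,\beta$ and large
$k$, we may assume that two occurrences of $w$ never overlap. By minimality the
four spaces attached to $wuw$ are those of $w$. The \emph{reduced transfer
matrices} are the isometries
\begin{equation*}
T_u=\overline{R}_w^{\,-1}\,\overline{R}_{wuw}\quad\text{of}\quad
W=\Dom R_w/\Ker R_w\cong\K^n .
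\end{equation*}
If the cells have transfer matrices, then $n=2p$ and $T_u$ is the transfer matrix
of $wu$. In this case the $T_u$ generate the same group as the transfer matrices
of the cells.

\begin{lemma}\label{lift}
One has $T_{uwu'}=T_{u'}T_u$. Solutions on the infinite chain
$\ldots wu_0wu_1w\ldots$ correspond bijectively to sequences in $W$ with
$v_{j+1}=T_{u_j}v_j$. Here $v_j$ is the class of the data at the left end of the
copy of $w$ preceding $u_j$. The restriction of the solution to $u_jw$ is a
linear function of $v_j$ which depends only on $u_j$ and $u_{j+1}$.
\end{lemma}

\begin{proof}
For $v\in W$ there is a solution on $\Gamma_{wuw}$ with left class $v$. Its class
at the second copy of $w$ is $T_uv$, which gives the product rule. Its part on
$u$, including the data at both ends of $u$, is determined by $v$. Indeed, for
$v=0$ these data lie in $\Mul R_w$ and $\Ker R_w$. The part then extends to a
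solution on $\Gamma_{wuw}$ with zero data, so it vanishes. Finally, the parts on
$u_j$ and $u_{j+1}$ are joined by exactly one solution on $w$, because their
classes match under $\overline{R}_w$.
\end{proof}

For a matrix $T$ over $\K$ let $F_T(\lambda)$ and $E_T(\lambda)$ be the spectral
subspaces of $T(\lambda)$ for $|z|>1$ and $|z|<1$. A set is called discrete if it
has no accumulation point in $\C$. Off a discrete set the eigenvalues and
eigenprojections of $T(\lambda)$ are holomorphic.

\begin{definition}
A countable semigroup $\Sigma$ of isometries of a non-degenerate Hermitian form
on $\K^n$ is \textbf{causal} if for all $T,T'\in\Sigma$ the following holds off a
discrete set of energies:

(C1) $\C^n=F_T(\lambda)\oplus E_{T'}(\lambda)$ for non-real $\lambda$;

(C2) for real $\lambda$ the form is non-negative on $F_T(\lambda+i0)$ and
non-positive on $E_T(\lambda+i0)$;

(C3) the eigenvalues $z$ of $T(iy)$ satisfy $\min|\log|z||\rightarrow\infty$ as
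$y\rightarrow+\infty$.
\end{definition}

\begin{theorem}\label{causal}
The reduced transfer matrices form a causal semigroup. There is $c>0$ such that
for non-real $\lambda$ off a discrete set all eigenvalues $z$ of $T_u(\lambda)$
satisfy
\begin{equation}\label{gap}
2\,|\log|z||\geq|wu|\,\log\bigl(1+c\,|\Im\lambda|\,(1+|\lambda|)^{-1/2}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Off a discrete set the maps of Lemma \ref{lift} can be evaluated at $\lambda$.
Let $\Im\lambda>0$; the other half-plane is treated alike. By \eqref{green} the
form increases from left to right along a solution, and it is not constant unless
the solution vanishes. This excludes eigenvalues of modulus one. It also excludes
solutions decaying at both ends. Hence $F_T\cap E_{T'}=F_{T'}\cap E_T=\{0\}$, and
(C1) follows. The form is non-negative along a solution decaying to the left, and
non-positive along one decaying to the right. Passing to the real axis gives
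(C2).

Consider a solution with multiplier $|z|<1$, the case $|z|>1$ being symmetric.
The current $j=-[\psi,\psi]$ is positive and decreasing. Each cell contains a
stretch $[0,a]$ of $p$ free lines. With norms taken on this stretch,
\begin{equation*}
j(0)-j(a)=\Im\lambda\,\|\psi\|^2,\qquad
a\,j(a)\leq\|\psi\|\,\|\psi'\|\leq C(1+|\lambda|)^{1/2}\|\psi\|^2 .
\end{equation*}
Over one period $j$ is multiplied by $|z|^2$. This proves \eqref{gap} and (C3).
\end{proof}

\section{The Classification Theorem}\label{sec3}

Let $\Sigma$ be any causal semigroup. Choose a countable subfield
$\K_0\subset\K$, stable under the involution, which contains $i$ and the entries
of the form and of all $T\in\Sigma$. For chains we also include the coefficients
of bases of the solution spaces and of the other spaces of Section \ref{sec2}. An
energy is \emph{generic} if it is not a zero or pole of a non-zero element of
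$\K_0$ and avoids the countably many discrete exceptional sets that occur. All
but countably many energies are generic.

Let $\mathbf{G}$ be the identity component of the Zariski closure of $\Sigma$.
The semigroup $\Sigma_0=\Sigma\cap\mathbf{G}$ is Zariski dense in it. Evaluation
at a generic $\lambda$ embeds $\K_0$ in $\C$. It therefore turns $\mathbf{G}$
into the identity component $G_\lambda$ of the Zariski closure of
$\Sigma(\lambda)$. For real $\lambda$ the isometries in $G_\lambda$ are a real
form of $G_\lambda$, with Lie algebra $\fg_\lambda$. An irreducible
$G_\lambda$-submodule of $\C^n$ is \emph{open} if some $T\in\Sigma_0$ has an
eigenvalue of modulus one on it. For chains this means that it carries a Bloch
wave of some periodic arrangement of the cells.

\begin{theorem}\label{main}
Let $\Sigma$ be causal and let $\lambda$ be real and generic. Then $G_\lambda$ is
reductive. Every open irreducible submodule $V$ is non-degenerate and has the
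form $V_1\otimes V_2$. The algebra $[\fg_\lambda,\fg_\lambda]$ acts on it through
$\fs_1\oplus\fs_2$, where $\fs_2$ is compact and acts on $V_2$, and $(\fs_1,V_1)$
is, up to complex conjugation, one of the following pairs:
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{4pt}
\begin{tabular}{cllll}
 & $\fs_1$ & $V_1$ & restricted weights & $d_0$\\ \hline
1 & $0$ & $\C$ & & $1$\\
2 & $\fsp(2r,\R)$ & $\C^{2r}$ & $\pm\varepsilon_1,\ldots,\pm\varepsilon_r$ & $0$\\
3 & $\fsu(r+d,r)$ & $\C^{2r+d}$ & $\pm\varepsilon_1,\ldots,\pm\varepsilon_r$ & $d$\\
4 & $\fso^\ast(2k)$, $r=\lfloor k/2\rfloor$ & $\C^{2k}$ &
$\pm\varepsilon_1,\ldots,\pm\varepsilon_r$ $[2]$ & $2k-4r$\\
5 & $\fsu(k,1)$ & $\Lambda^j\C^{k+1}$ & $\pm\varepsilon_1$ $\bigl[\binom{k-1}{j-1}\bigr]$ &
$\binom{k-1}{j}+\binom{k-1}{j-2}$\\
6 & $\fso(k,2)$, $k\geq3$ & (half-)spin & $\pm\varepsilon_1,\pm\varepsilon_2$
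$[\frac14\dim V_1]$ & $0$\\
7 & $\fsl(2,\R)\oplus\fsl(2,\C)$ & $\C^2\otimes\C^2\otimes\overline{\C^2}$ &
$\pm\delta\pm\varepsilon_1$;\ \ $\pm\varepsilon_1$ $[2]$ & $0$
\end{tabular}
\end{center}
Every row occurs for a chain of graphs.
\end{theorem}

The table lists the non-zero restricted weights, with multiplicities in brackets
(one where none is shown), and the multiplicity $d_0$ of the weight zero. On the
positive Weyl chamber $\varepsilon_1\geq\varepsilon_2\geq\ldots\geq0$, and the
last $\varepsilon_i$ is a positive multiple of a simple restricted root. We call
row 7 the \emph{cubic class}.

Let a real semisimple Lie algebra $\fs$ act faithfully and irreducibly on a
complex space $V$, preserving a non-degenerate Hermitian form. The pair $(\fs,V)$
is of \emph{Hodge type} if there is $h\in i\fs+\R$ with $h^2=1$ such that
$[v,hv]$ is positive definite. Satake's theorem \cite{Sat} (see also
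\cite[Section 1.3]{Del} and \cite{Fil}) states that these pairs are exactly the
tensor products of rows 1--6 with representations of compact algebras.

\begin{example}\label{ex.hodge}
Let $(\fs,V)$ be of Hodge type. Identify $V$ with $\C^p$ by means of the scalar
product $[v,hv]$. For $g$ in the group of $\fs$ consider the cell with one vertex
and
\begin{equation*}
\psi(0+)=g\,\psi(0-),\qquad \psi'(0+)=(g^\ast)^{-1}\psi'(0-).
\end{equation*}
Since $g^\ast hg=h$, the subspace $\psi'=i\sqrt{\lambda}\,h\psi$ is invariant.
The cell acts on it by $e^{i\sqrt{\lambda}ah}\,g\,e^{i\sqrt{\lambda}ah}$. Take
finitely many $g$ generating a dense subgroup, together with two copies of $g=1$
from which $w$ is formed. Then $V$ is an open submodule for every generic
$\lambda>0$. Thus rows 1--6 occur. Row 7 is realized in Section \ref{sec7}.
\end{example}

At real energies the generalized eigenspaces of $T$ for $z$ and $z'$ are
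orthogonal unless $\bar zz'=1$. The same holds for the pairing between the
energies $\bar\lambda$ and $\lambda$. So (C1) and (C2) have two consequences at
real generic $\lambda$:
\begin{gather}
\text{the generalized eigenspaces of $T(\lambda)$ with $|z|=1$ are definite,}
\label{krein}\\
\text{$F_T(\lambda+i0)$ is maximal non-negative,}\quad
F_T(\lambda-i0)=F_T(\lambda+i0)^\perp.\label{perp}
\end{gather}

\begin{lemma}\label{reductive}
The group $\mathbf{G}$ is reductive.
\end{lemma}

\begin{proof}
Let $U\subset\K^n$ be a $\Sigma_0$-invariant subspace on which the form vanishes,
and let $T\in\Sigma_0$. By (C1) and the argument for \eqref{krein}, off a
discrete set $T|_U$ has no eigenvalue of modulus one. The elementary symmetric
functions of its eigenvalues in the unit disc are therefore bounded entire
functions. By (C3) they vanish, so there are no such eigenvalues. The same
applies to $T^{-1}$, whence $U=\{0\}$. Consequently $U\cap U^\perp=\{0\}$ for
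every invariant subspace $U$, and $\K^n$ is completely reducible.
\end{proof}

\section{Non-Negative Subspaces and Real Forms}\label{sec4}

In this section $\fs$ is real semisimple and acts faithfully and irreducibly on
$V$, preserving a non-degenerate Hermitian form. We write $S\subset S_\C$ for the
connected groups and $\sigma$ for the conjugation of $\fs_\C$. For the structure
theory and the tables of real forms we refer to \cite{Kna,OV}.

A subspace $F$ is maximal non-negative iff $F$ is non-negative and $F^\perp$ is
non-positive. Such subspaces are graphs of contractions. They form a compact
subset of one affine chart $\mathcal{U}$ of a Grassmannian.

A Cartan subalgebra $\fh\subset\fs$ is the sum of an elliptic part and a split
part. For a weight $\mu$ let $\mu^\dagger$ be equal to $\mu$ on the former and to
$-\mu$ on the latter. The form pairs $V_\mu$ with $V_{\mu^\dagger}$. The weight
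is \emph{imaginary} if $\mu=\mu^\dagger$.

\begin{lemma}\label{signs}
Let $F$ be a maximal non-negative sum of weight spaces of $\fh$. If
$\mu\neq\mu^\dagger$, exactly one of these two weights occurs in $F$, and the
same one occurs in $F^\perp$. If $\mu=\mu^\dagger$, then $V_\mu$ is either
positive definite and contained in $F$, or negative definite and contained in
$F^\perp$.
\end{lemma}

\begin{proof}
A weight $\mu$ occurs in $F^\perp$ iff $\mu^\dagger$ does not occur in $F$.
Neither space can contain an indefinite subspace $V_\mu\oplus V_{\mu^\dagger}$.
\end{proof}

Choose a maximal split subalgebra $\fa$, a minimal parabolic subgroup $P_0=MAN$,
a Cartan subalgebra containing $\fa$, and a Borel subgroup $B$ of $S_\C$ adapted
to them. A bar denotes restriction to $\fa$, and $V^\nu$ is the space of
restricted weight $\nu$. The simple roots of $\fs_\C$ are called \emph{nodes}. A
node is \emph{black} if its restriction vanishes. Otherwise the nodes with the
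same restriction as $\beta$ are $\beta$ and $\beta^\ast$, where $\ast$ is the
involution of the Satake diagram.

Let $\xi$ be a real affine function which vanishes at no weight and does not
decrease along positive roots. Put
\begin{equation}\label{cut}
\Omega=\{\mu\,|\,\xi(\mu)>0\},\qquad F^\circ=\bigoplus_{\mu\in\Omega}V_\mu,\qquad
Y=S_\C F^\circ .
\end{equation}
The orbit $Y$ is closed, and $F^\circ$ is its only $B$-fixed point. Every
$F\in Y$ is cut out by an affine function with respect to each Cartan subalgebra
fixing it, since these are conjugate in the stabilizer. A \emph{crossing} of the
node $\beta$ is a pair of weights $\mu\in\Omega$, $\mu-\beta\notin\Omega$. Let
$\Theta$ be the set of nodes which have a crossing. It is the type of the
parabolic stabilizer of $F^\circ$. For the rest of the section we assume that $Y$
contains a maximal non-negative subspace.

\begin{lemma}\label{standard}
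The space $F^\circ$ is maximal non-negative and $P_0$-invariant. In particular
$\Theta$ contains no black node, and the stabilizer of $(F^\circ)^\perp$ has type
$\Theta^\ast$.
\end{lemma}

\begin{proof}
Let $b\in\fa$ be regular and dominant. Under $\exp(tb)$, $t\rightarrow\infty$,
the points of a Zariski open subset of $Y$ converge to points of $M_\C F^\circ$.
Every $S$-orbit in $Y$ is Zariski dense. So the flag manifold $M_\C F^\circ$
contains a maximal non-negative subspace. The compact group $M$ is transitive on
it. Hence it is a connected compact complex submanifold of $\mathcal{U}$, that is,
a point. The stabilizer of $(F^\circ)^\perp$ is the image under $\sigma$ of that
of $F^\circ$.
\end{proof}

We call a restricted root $\gamma$ a \emph{Krein root} if
$V^{-\gamma/2}\neq\{0\}$ and the Hermitian form $i[v,Xv]$ is definite on
$V^{-\gamma/2}$ for some $X$ in the root space $\fs_\gamma$.

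\begin{lemma}\label{cayley}
Let a Cartan subalgebra $\fh'\subset\fs$ with split part $\fa'\subset\fa$ fix a
maximal non-negative $F\in Y$. Then every non-zero restricted weight vanishing on
$\fa'$ is half of a Krein root.
\end{lemma}

\begin{proof}
Let $V'$ be the sum of the imaginary weight spaces of $\fh'$. By Lemma
\ref{signs} each of them is definite, and its sign is that of an affine function
of the weight. Let $\gamma$ be a non-compact imaginary root, with root vectors
normalized so that $X_\gamma$ has adjoint $-X_{-\gamma}$. From
$[X_\gamma v,X_\gamma v]=-[v,X_{-\gamma}X_\gamma v]$ we see that the signs
alternate along $\gamma$-strings in $V'$. So these strings have at most two
elements, and those with two elements are all positive at the same end. Thus
under the copy of $\fsu(1,1)$ belonging to $\gamma$, the space $V'$ is an
orthogonal sum of trivial modules and isometric copies of one two-dimensional
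module. On the latter $i[v,Xv]$ has rank one for nilpotent $X\neq0$.

Let $\gamma$ and $\gamma'$ be strongly orthogonal roots of this kind. A weight of
$V'$ orthogonal to neither would be a corner of a parallelogram of weights with
alternating signs. This is impossible for an affine function.

Up to conjugation in the centralizer of $\fa'$, the algebra $\fa$ is spanned by
$\fa'$ and split elements of the copies of $\fsu(1,1)$ belonging to a strongly
orthogonal set of non-compact imaginary roots (see \cite[Section 4]{KW}). On each
weight space at most one of these copies acts non-trivially. The claim follows.
\end{proof}

\begin{lemma}\label{hermitian}
The simple ideal containing a Krein root $\gamma$ is Hermitian, i.e.\ it is one
of $\fsu(k,r)$, $\fsp(2r,\R)$, $\fso^\ast(2k)$, $\fso(k,2)$, EIII, EVII. Its
restricted root system is $C_r$ or $BC_r$, and its Krein roots are the long roots
$\pm2\varepsilon_1,\ldots,\pm2\varepsilon_r$. Every $P_0$-invariant maximal
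non-negative sum of weight spaces contains $V^{\varepsilon_i}$ and meets
$V^{-\varepsilon_i}$ trivially.
\end{lemma}

\begin{proof}
Since $\gamma/2$ is a weight, $\gamma$ pairs evenly with every coroot. So it is a
long root of $C_r$ or $BC_r$, and these roots are conjugate. Every non-zero
$X\in\fs_\gamma$ belongs to an $\fsl_2$-triple and maps $V^{-\gamma/2}$
bijectively to $V^{\gamma/2}$. Hence all the forms $i[v,Xv]$ are non-degenerate
on $V^{-\gamma/2}$. One of them is definite, so $\fs_\gamma\setminus\{0\}$ is
disconnected and $\dim\fs_\gamma=1$. The tables now give the list.

If $v\in V^{-\varepsilon_i}$ lies in an invariant subspace $F$ as above, then
$v\in F^\perp$ by Lemma \ref{signs}, and $Xv\in F$ for
$X\in\fs_{2\varepsilon_i}$. Thus $[v,Xv]=0$ and $v=0$. Lemma \ref{signs} then
gives $V^{\varepsilon_i}\subset F$.
\end{proof}

A node of a Hermitian ideal is \emph{special} if it restricts to the last simple
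root, $\varepsilon_r$ or $2\varepsilon_r$.

\begin{lemma}\label{table}
Let a node of a complex simple Lie algebra be special for a Hermitian form of
real rank $r'$. Then it is special or black for every Hermitian form of real rank
$r\leq r'$.
\end{lemma}

\begin{proof}
In types $B$, $C$, $E_6$ and $E_7$ there is only one Hermitian Satake diagram.
For $\fsu(k-r,r)$ the special nodes are $r$ and $k-r$, and those between them are
black. In type $D_k$, $k\geq4$, special nodes are end nodes, and in every
Hermitian diagram each end node is special or black.
\end{proof}

\begin{definition}\label{def.active}
A node $\beta\in\Theta$ is \textbf{active} if one of the following holds.

(i) A Cartan subalgebra of $\fs$ with split part $\fa'$ fixes a maximal
non-negative $F\in Y$, and there is $b\in\fa'$ whose kernel in $V$ is annihilated
by $\fa'$. The dominant conjugate $b_+$ of $b$ satisfies $\beta(b_+)=0$,
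$\mu(b_+)\geq0$ for $\mu\in\Omega$, and $\mu(b_+)\leq0$ for the other weights.

(ii) $\beta\notin\Theta^\ast$.
\end{definition}

\begin{lemma}\label{active}
An active node is special for a Hermitian ideal whose long roots are Krein roots.
The only non-zero restricted weights of $V$ in $\R\varepsilon_r$ are
$\pm\varepsilon_r$. Both weights of any crossing of a special node of this ideal
restrict to elements of $\R\varepsilon_r$.
\end{lemma}

\begin{proof}
In case (i) choose $\fa\supset\fa'$ and $P_0$ so that $b=b_+$. Let $\mu,\mu'$ be
a crossing of $\beta$ or $\beta^\ast$. Then $0\leq\mu(b)=\mu'(b)\leq0$, so both
weights vanish on $\fa'$. By Lemmas \ref{cayley} and \ref{hermitian}, each of
$\bar\mu$ and $-\bar\mu'$ is zero or half of a positive Krein root. Their sum
$\bar\beta$ is a simple restricted root. This forces both to lie in
$\{0,\varepsilon_r\}$ for one Hermitian ideal. Weights in $\R\varepsilon_r$
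vanish on $b$, so Lemma \ref{cayley} applies to them as well.

In case (ii) we have $\beta^\ast\neq\beta$ and $\beta^\ast\notin\Theta$. The
algebra $\fl$ generated by $\fs_{\pm\bar\beta}$ has real rank one and two white
nodes. So it is $\fsl(2,\C)$ or $\fsu(k,1)$ with $k\geq2$. The orbit of $F^\circ$
under its complexified group is $\mathbb{P}^1$ or $\mathbb{P}^k$, respectively.
In the first case the real group is transitive on the orbit. This gives a compact
curve in $\mathcal{U}$, which is impossible.

In the second case the real orbit is the sphere bounding a ball in
$\mathbb{P}^k$. The complement of $\mathcal{U}$ cuts out a hypersurface of
$\mathbb{P}^k$ which misses the sphere. Its components are compact and of
positive dimension, so they miss the ball too. By the maximum principle all
points of the ball are maximal non-negative. The center is fixed by a Cartan
subalgebra with split part $\Ker\bar\beta$. By Lemma \ref{cayley}, every non-zero
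restricted weight in $\R\bar\beta$ is half of a Krein root. If neither weight of
a crossing of $\beta$ were imaginary, Lemma \ref{signs} would make it a crossing
for $(F^\circ)^\perp$, contrary to $\beta\notin\Theta^\ast$. So the two weights
restrict to $0$ and $\pm\bar\beta$, and $\bar\beta=\varepsilon_r$.
\end{proof}

\begin{lemma}\label{hodge}
The pair $(\fs,V)$ is of Hodge type in each of the following cases:

(i) $i[v,Xv]$ is semi-definite for some non-zero $X\in\fs+i\R$;

(ii) the indicator function of $\Omega$ is affine on the set of weights, and $Y$
contains a maximal non-negative $F$ with $F\neq F^\perp$.
\end{lemma}

The proof is given in Appendix A.

\section{Proof of the Classification Theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
The argument has six steps.

1. \emph{Tiles.} By Lemma \ref{reductive}, over a finite extension of $\K_0$ the
group $\mathbf{G}$ is conjugate to a split reductive group $G$ defined over
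$\mathbb{Q}$. Fix a regular semisimple $T\in\Sigma_0$. We may assume that the
conjugation takes $T$ into the split maximal torus. The entries of the
conjugating matrix are meromorphic on a connected finite branched covering
$\mathcal{X}\rightarrow\C$. From now on $\Sigma_0$ consists of meromorphic maps
from $\mathcal{X}$ to the fixed group $G$, and it is the form which depends on
the point $x\in\mathcal{X}$. Points are called real or generic if their energies
are. We fix an irreducible constituent $V$ of $\C^n$.

For $T'\in\Sigma_0$ let $\ell_{T'}(x)$ be the dominant conjugate of the logarithm
of the hyperbolic part of $T'(x)$. The eigenvalues of $T'(x)$ on $V$ have moduli
$\exp\mu(\ell_{T'}(x))$. A \emph{tile} is a component of the preimage of
$\C\setminus\R$. By (C1) and continuity, the set
\begin{equation*}
\Omega(\pi)=\{\mu\,|\,\mu(\ell_T(x))>0\}
\end{equation*}
is the same for all generic $x$ in a tile $\pi$. It is of the form \eqref{cut}
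and defines $Y(\pi)$ and $\Theta(\pi)$. We have $F_T(x)\cap V\in Y(\pi)$. By (C1),
$T'^kF_T\rightarrow F_{T'}$ as $k\rightarrow\infty$. Since $Y(\pi)$ is closed, it
contains $F_{T'}(x)\cap V$ too. So $\Omega(\pi)$ does not depend on $T$.

Let $x$ be a real generic point between two tiles $\pi$ and $\pi'$. Any two tiles
are linked by a sequence of such points. The isotypic component of $V$ is either
isotropic or non-degenerate at $x$. In the first case \eqref{krein} excludes
eigenvalues of modulus one, and $\Omega(\pi)=\Omega(\pi')$. In the second case it
contains a non-degenerate copy of $V$. The center of the real group acts on this
copy by scalars of modulus one. Its semisimple part acts through a real form
$\fs$, depending on $x$, of a fixed complex algebra $\fs_\C$. By \eqref{perp},
Section \ref{sec4} applies to both tiles, with opposite signs of the form, and
\begin{equation}\label{across}
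Y(\pi')=\{F^\perp\,|\,F\in Y(\pi)\},\qquad\Theta(\pi')=\Theta(\pi)^\ast .
\end{equation}
Weights and nodes at different points are identified by inner automorphisms of
$G$.

2. \emph{Every node of every $\Theta(\pi)$ is active at some real generic point,
for one of the adjacent tiles.} If $\beta$ belongs to $\Theta$ on some tiles but
not on all, this follows from \eqref{across}. Suppose that it belongs to $\Theta$
on all tiles. Then $\beta(\ell_T)>0$ at non-real points, off a discrete set. Let
$\varpi$ be the fundamental weight of $\beta$, and put
\begin{equation*}
f(\lambda)=\sum_{x\ \text{over}\ \lambda}\varpi(\ell_T(x))\geq0 .
\end{equation*}
Each term is the maximum of the harmonic functions $\varpi'(\log|T(x)|)$, where
$\varpi'$ runs through the Weyl orbit of $\varpi$. Where $\beta(\ell_T)>0$ the
maximum is attained only once, and the term is harmonic.

Assume that $\beta(\ell_T)>0$ at all real generic points. Then $f$ is
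non-negative and harmonic off a closed countable set. By the extended Liouville
theorem \cite[Section 3.6]{Ran} it is constant. But (C3), applied to a crossing,
gives $\beta(\ell_T)\rightarrow\infty$ over $\lambda=iy$, and hence
$f(iy)\rightarrow\infty$.

So $\beta(\ell_T(x))=0$ at some real generic $x$. The weights of a crossing then
give eigenvalues of modulus one, so $V$ is non-degenerate there. Condition (i) of
Definition \ref{def.active} holds for the centralizer of $T(x)$, with
$F=F_T(x+i0)\cap V$ and $b$ the logarithm of the hyperbolic part of $T(x)$. Indeed,
by \eqref{krein} the weights vanishing on $b$ are imaginary.

3. \emph{One simple factor.} Call a simple ideal of $\fs_\C$ \emph{essential} if
it contains a node of some $\Theta(\pi)$. Fix an essential ideal, labeled $j$,
and write $V=V_j\otimes V'$. Weights of $V$ are pairs $(\mu,\eta)$. Among all
points and tiles at which a node of this ideal is active, choose $x_j$ and $\pi_j$
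such that its real rank $r$ is minimal. By Step 2 and Lemmas \ref{standard},
\ref{table} and \ref{active}, all its nodes in $\Theta(\pi_j)$ are special at
$x_j$.

We work at $x_j$, where the form is a tensor product of invariant forms. Write
$F^\circ=\bigoplus_\eta F_\eta\otimes V'_\eta$. If $\bar\eta\neq0$, then $F_\eta$
has no crossing by Lemma \ref{active}, so it is $\{0\}$ or $V_j$. Hence $F_\eta$
is a non-zero proper subspace for some $\eta$ with $\bar\eta=0$.

This subspace contains the highest restricted weight space of $V_j$, which is
irreducible under $M$, and it does not contain the lowest. Pass from the former
to the latter by simple reflections. All of them except the last one, $s_r$,
preserve $F_\eta$. So there is an extreme restricted weight $\nu$ with
$V_j^\nu\subset F_\eta$ and $V_j^{s_r\nu}\not\subset F_\eta$. The line
$\nu+\R\varepsilon_r$ then carries a crossing of a special node. By Lemma
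\ref{active}, $\nu=\pm\varepsilon_r$.

It follows that the non-zero restricted weights of $V_j$ are the
$\pm\varepsilon_i$. A non-zero $X\in\fs_{2\varepsilon_r}$ therefore annihilates
all restricted weight spaces of $V_j$ except $V_j^{-\varepsilon_r}$. The form
$i[v,Xv]$ is definite on $V^{-\varepsilon_r}=V_j^{-\varepsilon_r}\otimes(V')^0$.
So it is semi-definite on $V_j$, and $(V')^0$ is definite, say positive. By Lemma
\ref{hodge} (i), $V_j$ is of Hodge type.

The positive eigenspace of its operator $h$ is cut out by a two-valued affine
function. By Lemma \ref{standard} its orbit contains a $P_0$-invariant maximal
non-negative sum of weight spaces. Every $F_\eta$ with $\bar\eta=0$ is such a sum
as well. By Lemmas \ref{signs} and \ref{hermitian} there is only one. Thus on
$\pi_j$ the ideal is \emph{binary} in the following sense: whether $(\mu,\eta)$
belongs to $\Omega$ depends on $\mu$ only through an affine function
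$b_j(\mu)\in\{0,1\}$, and it does depend on this bit for some $\eta$. Moreover,
\begin{equation}\label{pivot}
\text{on $\pi_j$ it depends on $b_j$ exactly when $\eta$ is imaginary at $x_j$.}
\end{equation}

4. \emph{An essential ideal is binary on every tile.} Let it be binary on $\pi$,
and let $\pi'$ be adjacent at $x$ with $\Omega(\pi')\neq\Omega(\pi)$. By
\eqref{across}, $\Omega(\pi')=\{\mu\,|\,\mu^\dagger\notin\Omega(\pi)\}$. This
settles the case where $\sigma$ preserves the ideal.

Otherwise $\sigma$ exchanges it with an ideal $j^\ast$. Label the weights of
$V_{j^\ast}$ by those of $V_j$, so that
$(\mu,\mu',\eta)^\dagger=(\mu',\mu,\eta^\dagger)$. Since $\Omega$ changes, Lemma
\ref{signs} provides an imaginary $\eta$. The form on $V_j\otimes V_{j^\ast}$
satisfies $[y\otimes y',y\otimes y']=\pm|\langle y,y'\rangle|^2$, with a fixed
sign and a sesquilinear pairing. So the weights $(\mu,\mu,\eta)$ are either all
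in $\Omega(\pi)$ or all outside it. If $\mu\neq\mu'$ had the same bit, the
weights
\begin{equation*}
(\mu,\mu',\eta),\qquad(\mu',\mu',\eta),\qquad(\mu,\mu,\eta),\qquad(\mu',\mu,\eta)
\end{equation*}
would all lie on the same side. This contradicts Lemma \ref{signs}. Hence
$V_j=\C^2$. Its node remains in $\Theta(\pi')$, since otherwise it would be
active and the ideal would be $\sigma$-stable. So it is binary on $\pi'$.

5. \emph{The number $m$ of essential ideals is $0$, $1$ or $3$.} Let $m\geq1$,
and consider the non-empty set of imaginary $\eta$ in \eqref{pivot}. It is a
product over the remaining simple ideals of the real algebra $\fs$. By Step 4,
membership in it depends only on the bits.

For a $\sigma$-stable ideal other than $j$, the highest or the lowest weight must
therefore be imaginary. Such an ideal is compact, and so it is not essential. For
two ideals exchanged by $\sigma$, the condition $\mu=\mu'$ must depend only on
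the bits. So both are essential and act on $\C^2$. Thus $m$ is odd. If $m\geq3$,
then varying $j$ shows that every essential ideal is $\fsl_2$ acting on $\C^2$.

Suppose that $m\geq3$. At every real generic point where $V$ is non-degenerate,
$\sigma$ permutes the essential ideals and fixes one of them, which is then
$\fsl(2,\R)$. So no restricted weight vanishes, and $\Omega$ is the same on all
tiles. It is given by a monotone function $\chi:\{0,1\}^m\rightarrow\{0,1\}$. By
\eqref{pivot}, for each $j$ the other indices are grouped in pairs, and $\chi$
depends on $b_j$ exactly when every pair is \emph{balanced}, i.e.\ equal to $01$
or $10$. For $m=3$ this says that $\chi$ is the majority function.

Let $m\geq5$. Single out two of the pairs belonging to $j$ and keep the others
balanced. The values $\chi(b_j;11,00)$ and $\chi(b_j;00,11)$ do not depend on
$b_j$, and by Lemma \ref{signs} exactly one of them is $1$, say the first. Also
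$\chi(b_j;01,00)$ does not depend on $b_j$, and it is at most $\chi(0;01,01)=0$.
So $\chi$ depends on the first index of the first pair at two configurations
which differ only in $b_j$. They cannot both be balanced for the pairing
belonging to that index. This is a contradiction.

6. \emph{The real form.} Let $V$ be open at a real generic point $x$, and let
$T'\in\Sigma_0$ have an eigenvalue of modulus one on it. By \eqref{krein} the
eigenvector is not isotropic, so $V$ is non-degenerate. The eigenvector lies in
$F$ or in $F^\perp$, where $F=F_{T'}(x+i0)\cap V\in Y$. Hence $F\neq F^\perp$. If
$m\leq1$, Lemma \ref{hodge} (ii) and Satake's theorem give rows 1--6.

Let $m=3$. If $P$ is the stabilizer of $F$, the group $P\cap\sigma P$ is defined
over $\R$ and has maximal rank. So a Cartan subalgebra of $\fs$ fixes $F$. Since
$F\neq F^\perp$, it has an imaginary weight. If all three essential ideals were
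$\sigma$-stable, they would be non-compact, and we would get a restricted weight
vanishing on the split part with non-zero components in three ideals. This
contradicts Lemma \ref{cayley}. So their real form is
$\fsl(2,\R)\oplus\fsl(2,\C)$. Write $V=V_1\otimes V_2$ with $V_1=(\C^2)^{\otimes3}$.
Then $F=F_1\otimes V_2$. For an imaginary weight $\mu$ of $V_1$ the space
$V_{1,\mu}\otimes V_2$ lies in $F$ or in $F^\perp$. Thus $V_2$ is definite, and
the remaining ideals are compact. This is row 7.

The last assertion of the theorem follows from Example \ref{ex.hodge} and Theorem
\ref{cubic}.
\end{proof}

\section{Transmission through Random Chains}\label{sec6}

We return to chains of graphs. For real generic $\lambda$ decompose $\C^n$ into
irreducible submodules, and put
\begin{equation*}
N(\lambda)=\tfrac12\sum_{V\ \text{open}}d_0\,\dim V_2 .
\end{equation*}
Only row 1, row 3 with $d>0$, row 4 with odd $k$, and row 5 can contribute.

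\begin{theorem}\label{transmission}
Let $u^{(L)}$ be a word of $L$ independent, identically distributed letters, each
letter having positive probability. For every generic $\lambda>0$ there is $c>0$
such that, with $N=N(\lambda)$,
\begin{equation*}
\lim_{L\rightarrow\infty}\mathbb{P}\bigl(\tau_{N+1}(u^{(L)})\leq e^{-cL}\bigr)=1,\qquad
\lim_{\epsilon\rightarrow0}\ \liminf_{L\rightarrow\infty}\
\mathbb{P}\bigl(\tau_N(u^{(L)})\geq\epsilon\bigr)=1 .
\end{equation*}
Here $\tau_0=1$ and $\tau_{p+1}=0$.
\end{theorem}

We use two facts about a Zariski dense subsemigroup $\Sigma_0$ of a connected
reductive real algebraic group. Let $\kappa$ and $\ell$ be the Cartan and Jordan
projections.

(A) There are a finite set $\Phi\subset\Sigma_0$ and a constant $C$ such that for
each $g\in\Sigma_0$ some $f\in\Phi$ satisfies $\|\ell(fg)-\kappa(g)\|\leq C$
\cite{AMS,Ben}.

(B) Let $g_k$ be a product of $k$ independent, identically distributed elements
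whose law generates $\Sigma_0$. Then $\liminf\alpha(\kappa(g_k))/k\geq c>0$
almost surely for each simple restricted root $\alpha$. Under a moment condition
this is due to \cite{GR,GM}. We have no such condition when the cells are
singular. In general it follows from P\'eneau's theorem \cite{Pen} that the ratio
of the two largest singular values of a strongly irreducible proximal random
product grows exponentially. One applies it to the proximal representation
attached to $\alpha$ (see \cite{BQ}).

\begin{proof}[Proof of Theorem \ref{transmission}]
1. Write Cauchy data in terms of the amplitudes of $e^{\pm i\sqrt{\lambda}x}$.
The cosine-sine decomposition of the unitary scattering matrix splits
$R_u(\lambda)$ into $p$ orthogonal one-channel relations. A channel with $\tau=0$
does not contribute to $\overline{R}_u$. A channel with $\tau=\cosh^{-2}s$
contributes the singular values $e^{\pm s}$. This settles the case $n=0$.

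Cut the random word at the occurrences of $w$, as $u_0wu_1w\ldots u_kwu_\infty$.
Its map $\overline{R}$ equals $T_{u_k}\cdots T_{u_1}$ up to two invertible
factors, which depend only on $u_0$ and $u_\infty$. The words between consecutive
occurrences are independent and identically distributed, and their matrices
generate $\Sigma$. Group them further by the returns of the product to $\Sigma_0$.
By the renewal theorem the number of complete groups grows linearly in $L$, and
the two remaining pieces have tight distributions. So it suffices to consider
products $g_k$ as in (B).

Up to bounded errors, the logarithms of the singular values of $g_k$ are the
numbers $\nu(\kappa(g_k))$, where $\nu$ runs through the restricted weights. The
$2N$ zero weights of the open submodules give bounded terms. We must show that
all other weights grow linearly in modulus.

2. Let $V$ be an irreducible submodule, $x_0\in\mathcal{X}$ a point over
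$\lambda$, and $D$ a small disc around it. The real structure of $G$ depends
continuously on the real points of $D$. By the rigidity of real forms it is
constant there up to inner automorphisms.

Suppose that $V$ is open at no real generic point of $D$. For $T=T_u\in\Sigma_0$
let $f_T=\min|\log|z||$, the minimum being taken over the eigenvalues on $V$.
This function is positive and superharmonic on $D$ off a closed countable set, so
it extends superharmonically \cite[Section 3.6]{Ran}. The mean value inequality
and \eqref{gap} give
\begin{equation}\label{harnack}
f_T(x_0)\geq c\,|wu|,
\end{equation}
with $c$ independent of $u$. By (A), $|\nu(\kappa(g_k))|\geq ck-C$ for all
restricted weights $\nu$ of $V$.

3. Otherwise $V$ has at $x_0$ one of the forms in Theorem \ref{main}, and it is
open at $x_0$ if $d_0>0$. By (B) the weights $\varepsilon_i$ grow linearly. It
remains to treat $\delta-\varepsilon_1$ in row 7.

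Let $\ell_1,\ell_2,\ell_3$ be the logarithms of the spectral radii of $T$ in the
three copies of $\SL_2$, the first being the real one. Put
$f_T=\ell_2+\ell_3-\ell_1$. Since $\Omega$ is given by the majority function,
$2f_T$ is the difference of a weight in $\Omega$ and a weight outside it. So
\eqref{gap} bounds $f_T$ from below. For the same reason the $\ell_i$ satisfy the
strict triangle inequalities off the real axis.

At real generic points $\ell_2=\ell_3>0$. Otherwise all eigenvalues on $V$ would
have modulus one, and $F_T(x+i0)\cap V$ would be definite. By Lemma \ref{signs},
$\fsl(2,\C)$ would then have a compact Cartan subalgebra, which it does not.
Hence off a closed countable set $\ell_2$ and $\ell_3$ are harmonic, while
$\ell_1$ is subharmonic. Thus \eqref{harnack} holds again, and (A) completes the
proof.
\end{proof}

If the cells have transfer matrices, the Lyapunov vector is finite and lies in
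the open Weyl chamber by (B). Together with the preceding proof this gives the
following result.

\begin{corollary}\label{lyapunov}
Let $n=2p$ and let $\lambda$ be real and generic. Then exactly $2N(\lambda)$
Lyapunov exponents vanish. Those belonging to an open submodule are the
restricted weights of Theorem \ref{main}, each repeated $\dim V_2$ times and
evaluated at a point with $\varepsilon_1>\varepsilon_2>\ldots>0$, and with
$\delta>\varepsilon_1$ in row 7.
\end{corollary}

\section{Special Case $n=8$: The Cubic Class}\label{sec7}

We construct the cubic class from products of three solutions of a scalar
equation, taken at the three cube roots of the spectral parameter. Let $v$ be a
real sequence on $\Z$, regarded as a multiplication operator. Put
\begin{equation*}
(\Delta y)_k=y_{k+1}+y_{k-1},\quad(\nabla y)_k=y_{k+1}-y_{k-1},\quad
H=\Delta+v,\quad H'=\Delta-2v,
\end{equation*}
and define on $\C^2$-valued sequences the operator
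\begin{equation*}
\mathcal{H}=\begin{pmatrix}
v^3-2\Delta+\frac32(v\Delta v+\nabla H'\nabla-\nabla^2v-v\nabla^2) &
\frac{\sqrt3}{2}(v\nabla-\nabla H')H\\[1mm]
\frac{\sqrt3}{2}H(H'\nabla-\nabla v) & -\frac12HH'H
\end{pmatrix}.
\end{equation*}
All products here are products of operators. Since $\nabla^T=-\nabla$, the
operator $\mathcal{H}$ is real symmetric. It has range three.

\begin{lemma}\label{triple}
Let $\zeta=e^{2\pi i/3}$, $x\neq0$, and $Hy^j=\zeta^jxy^j$ for $j\in\Z/3\Z$. Put
\begin{equation*}
q=y^0y^1y^2,\qquad D_c=\tfrac12\sum_j\zeta^{cj}\,(\nabla y^j)\,y^{j+1}y^{j+2}.
\end{equation*}
Then $\phi=\bigl(q,\,2D_2/(\sqrt3\,x)\bigr)^T$ satisfies $\mathcal{H}\phi=x^3\phi$.
\end{lemma}

\begin{proof}
Insert $y^j_{k\pm1}=\frac12(\zeta^jx-v_k)y^j_k\pm\frac12(\nabla y^j)_k$ and use
$1+\zeta+\zeta^2=0$. This gives
\begin{gather*}
HD_2=xD_0+\tfrac32x\nabla q,\qquad xD_1=H'D_0+\tfrac32\nabla(vq),\qquad
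HD_1=-2xD_2,\\
x^3q=\bigl(v^3-2\Delta+\tfrac32v\Delta v\bigr)q-x\nabla D_1+v\nabla D_0 .
\end{gather*}
The first two identities express $D_0$ and $xD_1$ through $\phi$. The fourth and
the third then become the two rows of $\mathcal{H}\phi=x^3\phi$.
\end{proof}

Divide $\Z$ into blocks of seven sites. Let $v$ be $0$ or $1$ at the middle site
of each block and $0$ elsewhere. In block form
\begin{equation*}
(\mathcal{H}\phi)_k=A\phi_{k+1}+A^T\phi_{k-1}+B_k\phi_k,\qquad\phi_k\in\C^{14},
\end{equation*}
where $A$ is fixed and $B_k$ takes two values. For each value $B$ and a large
constant $K\geq27$ put
\begin{equation*}
X_\pm=(K-1-A^TA\pm B)^{1/2},\qquad Q_\pm=\tfrac12(X_+\pm X_-).
\end{equation*}
The corresponding cell has one vertex with $14$ right lines, $14$ left lines and
$14$ loops of length $2a$. The boundary values on the right lines, the left lines
and the two ends of the loops are required to have the form
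$(\phi,A\phi,Q_+\phi,Q_-\phi)$. The vector of outgoing derivatives is required to
be orthogonal to all such vectors. These conditions are real and self-adjoint. For
$\sin2a\sqrt\lambda\neq0$ the Schr\"{o}dinger equation on the chain is equivalent
to
\begin{equation}\label{cube}
\mathcal{H}\phi=x^3\phi,\qquad x^3=K\cos2a\sqrt{\lambda}.
\end{equation}

\begin{theorem}\label{cubic}
For these two cells $n=8$. At every real generic energy
$\fg_\lambda=\fsl(2,\R)\oplus\fsl(2,\C)$, acting irreducibly as in row 7. The
module is open at all generic energies of some interval.
\end{theorem}

\begin{proof}
For $v=0$ and multiplier $z$ put $s=z+z^{-1}$. The determinant of the symbol of
$\mathcal{H}-x^3$ is $x^6-(s^3-8s)x^3+s^4$. So the solutions on the periodic
chain form a space of dimension $8$. By Lemma \ref{lift}, applied to this cell
alone, some word has rank $8$. Hence $n\leq8$.

Let $M_u(x)\in\SL(2,\C)$ be the transfer matrix of $H$ across the word $wu$. We
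claim that the triples $(M_u(x),M_u(\zeta x),M_u(\zeta^2x))$ are Zariski dense in
$\SL(2,\C)^3$. The quotient of the transfer matrices of the two blocks is
unipotent, and at generic energies its fixed line is moved by the block with
$v=0$. So each projection is dense. If the closure were not the full product,
Goursat's lemma would relate two projections by an automorphism of
$\mathsf{PSL}(2,\C)$, and their squared traces would agree. For the block with
$v=0$ the trace is a polynomial in $x$ with real zeros, not all at the origin. Its
square is therefore not invariant under $x\mapsto\zeta x$. This proves the claim.

By Lemma \ref{triple}, a tensor of scalar initial data at the beginning of a copy
of $w$ gives a solution on the chain, and so a class in $W$. The class does not
depend on the letters following $w$. It does not depend on the preceding letters
either, since changing them alters the left data by an element of $\Ker R_w$. By
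Lemma \ref{lift} we get a non-zero map $(\C^2)^{\otimes3}\rightarrow W$ which
intertwines
\begin{equation*}
M_u(x)\otimes M_u(\zeta x)\otimes M_u(\zeta^2x)\qquad\text{and}\qquad T_u .
\end{equation*}
By irreducibility it is injective, and so it is bijective.

For real $\lambda$ take the real root $x$ in \eqref{cube}. The first factor is
then real and the other two are complex conjugate, which identifies
$\fg_\lambda$. If $x\in[-3,3]$ lies in a spectral band of the scalar operator
with period $wu$, then $T_u$ has eigenvalues of modulus one.
\end{proof}

\begin{example}
Let $\gamma(x)$ be the Lyapunov exponent per block of the scalar operator $H$
with independent random blocks. A long random chain of the two cells has four
non-zero transmission eigenvalues. Their square roots decay at the rates
\begin{equation*}
\gamma(x),\qquad\gamma(x),\qquad2\gamma(\zeta x)-\gamma(x),\qquad
2\gamma(\zeta x)+\gamma(x)
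\end{equation*}
per cell, in probability. The smallest of these need not be simple, and the four
rates satisfy two exact linear relations. Yet the boundary conditions are real,
and the group acts irreducibly and has no compact factor.
\end{example}

\section*{Appendix A}

We prove Lemma \ref{hodge}.

(i) The common kernel of the conjugates of $X$ is invariant, hence zero. So a
finite sum of conjugates is definite. Let $\fs=\fk\oplus\fp$ be a Cartan
decomposition. Averaging over the compact group of $\fk$ gives $Z\in i\fs+\R$
which commutes with $\fk$ and makes $[v,Zv]$ positive definite. No non-zero
element of $\fp$ commutes with $\fk$, so $Z\in i\fk+\R$.

Choose a scalar product for which $\fk$ is skew and $\fp$ is Hermitian, and write
$[v,v']=(v,hv')$. Then $h$ commutes with $\fk$ and anticommutes with $\fp$. By
Schur's lemma we may assume that $h^2=1$. Since $Z$ commutes with $h$ and $hZ>0$,
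we have $h=\operatorname{sign}Z$.

An eigenvector $X'\in\fp_\C$ of $\operatorname{ad}Z$ shifts the eigenvalues of
$Z$ by a fixed real number $t$ and reverses their signs. Thus $t\neq0$ and
$hX'-X'h=2\operatorname{sign}(t)X'$. So $\operatorname{ad}h$ is a derivation of
$\fs_\C$. It is inner, and Schur's lemma gives $h\in\fs_\C+\C$. As $h$ is
self-adjoint, $h\in i\fs+\R$.

(ii) As in Step 6 of Section \ref{sec5}, a Cartan subalgebra $\fh\subset\fs$
fixes $F$. By hypothesis the projection $e$ onto $F$ along the remaining weight
spaces lies in $\fh_\C+\C$. So does its adjoint $e^\dagger$ with respect to the
form. Let $V_{jk}$ be the space where $e=j$ and $e^\dagger=k$. By Lemma
\ref{signs}, $V_{11}$ is positive and $V_{00}$ is negative, while $V_{10}$ and
$V_{01}$ are isotropic and dual to each other. Since $F\neq F^\perp$, the space
$V_{11}\oplus V_{00}$ is not zero. If it is all of $V$, take $h=2e-1$.

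Otherwise it is not invariant. Grade $\fs_\C$ by $\operatorname{ad}e$ and
$\operatorname{ad}e^\dagger$. One of the bidegrees $(\pm1,0)$, $(0,\pm1)$ must
then occur. The roots are stable under $\dagger$ and under change of sign, so
there is a non-zero $Z\in\fs_\C$ of bidegree $(-1,0)$. It maps $V_{10}$ to
$V_{00}$ and $V_{11}$ to $V_{01}$, and $Z^\dagger$ maps $V_{10}$ to $V_{11}$. The
element $Z'=ZZ^\dagger-Z^\dagger Z\in i\fs$ has bidegree $(-1,1)$. Hence
$[v,Z'v]$ depends only on the component of $v$ in $V_{10}$, and for $v\in V_{10}$
\begin{equation*}
[v,Z'v]=[Z^\dagger v,Z^\dagger v]-[Zv,Zv]\geq0 .
\end{equation*}
If this vanished identically, $Z$ and $Z^\dagger$ would vanish on $V_{10}$. Then
$Z$ would vanish on $V_{11}$ as well, so $Z=0$. Therefore (i) applies to
$X=iZ'$. \qed

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A.~Margulis and G.~A.~Soifer, \emph{Semigroups
containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

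\bibitem{Bee} C.~W.~J.~Beenakker, \emph{Random-matrix theory of quantum
transport}, Rev. Mod. Phys. \textbf{69} (1997), 731--808.

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes
lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random Walks on Reductive Groups},
Springer, 2016.

\bibitem{Bou} H.~Boumaza, \emph{Localization for random quasi-one-dimensional
models}, arXiv:2305.05224.

\bibitem{Bucaj} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom,
F.~Wang and Z.~Zhang, \emph{Positive Lyapunov exponents and a large deviation
theorem for continuum Anderson models, briefly}, J. Funct. Anal. \textbf{277}
(2019), 3179--3186.

\bibitem{CS} J.~Chapman and G.~Stolz, \emph{Localization for random block
operators related to the XY spin chain}, arXiv:1308.0708.

\bibitem{DSS} D.~Damanik, R.~Sims and G.~Stolz, \emph{Localization for
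one-dimensional, continuum, Bernoulli-Anderson models}, Duke Math. J.
\textbf{114} (2002), 59--100.

\bibitem{Del} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation
modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos.
Pure Math. \textbf{33}, part 2 (1979), 247--289.

\bibitem{Fil} S.~Filip, \emph{Zero Lyapunov exponents and monodromy of the
Kontsevich-Zorich cocycle}, Duke Math. J. \textbf{166} (2017), 657--706;
arXiv:1410.2129.

\bibitem{Fu} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer.
Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{GM} I.~Ya.~Goldsheid and G.~A.~Margulis, \emph{Lyapunov indices of a
product of random matrices}, Russian Math. Surveys \textbf{44}:5 (1989), 11--71.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de Furstenberg,
propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw.
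Gebiete \textbf{69} (1985), 187--242.

\bibitem{Kna} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"{a}user, 2002.

\bibitem{KW} A.~W.~Knapp and N.~R.~Wallach, \emph{Szeg\"{o} kernels associated
with discrete series}, Invent. Math. \textbf{34} (1976), 163--200.

\bibitem{KS99} V.~Kostrykin and R.~Schrader, \emph{Kirchhoff's rule for quantum
wires}, J. Phys. A \textbf{32} (1999), 595--630.

\bibitem{KS01} V.~Kostrykin and R.~Schrader, \emph{The generalized star product
and the factorization of scattering matrices on graphs}, J. Math. Phys.
\textbf{42} (2001), 1563--1598.

\bibitem{KS04} V.~Kostrykin and R.~Schrader, \emph{A random necklace model},
Waves Random Media \textbf{14} (2004), S75--S90.

\bibitem{LSS} A.~W.~W.~Ludwig, H.~Schulz-Baldes and M.~Stolz, \emph{Lyapunov
spectra for all symmetry classes of quasi-one-dimensional disordered systems of
non-interacting Fermions}, arXiv:1212.0322.

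\bibitem{MS} D.~Macera and S.~Sodin, \emph{Anderson localisation for
quasi-one-dimensional random operators}, arXiv:2110.00097.

\bibitem{OV} A.~L.~Onishchik and E.~B.~Vinberg, \emph{Lie Groups and Algebraic
Groups}, Springer, 1990.

\bibitem{Pen} A.~P\'eneau, \emph{Limit theorems for a strongly irreducible
product of independent random matrices under optimal moment assumptions},
arXiv:2402.05751.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{SSB} C.~Sadel and H.~Schulz-Baldes, \emph{Random Dirac operators with
time-reversal symmetry}, arXiv:0902.1935.

\bibitem{Sat} I.~Satake, \emph{Holomorphic imbeddings of symmetric domains into a
Siegel space}, Amer. J. Math. \textbf{87} (1965), 425--461.

\bibitem{YS} V.~A.~Yakubovich and V.~M.~Starzhinskii, \emph{Linear Differential
Equations with Periodic Coefficients}, Wiley, 1975.

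\end{thebibliography}

\end{document}
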